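\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Tanaka-Ito $\alpha$-continued fractions: local dimension of the bifurcation set and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carminati, Langeveld and Steiner proved that the bifurcation set $\EE$ of the Tanaka-Ito $\alpha$-continued fractions is a null set of Hausdorff dimension one, and that its dimension exceeds $1/2$ around each of its rational points.
We describe $\EE$ by a single inequality along the orbits of one expanding map, and we determine the dimension of $\EE$ in every interval.
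The local dimensions of $\EE$ fill exactly $[0,d_*)\cup[1/2,1]$, where $d_*\approx 0.24$.
We also find the isolated points of $\EE$ and the closure of its rational points, which is smaller than was expected.
Finally, we prove that the entropy is Lipschitz continuous and monotone on each side of $\alpha=1/2$, and we identify its plateaux.
This answers the five questions left open by these authors.
\end{abstract}

\section{Introduction}
For $\alpha\in[0,1]$, the continued fractions of Tanaka and Ito \cite{TI} are generated by the map $T_\alpha:[\alpha-1,\alpha]\to[\alpha-1,\alpha]$ with $T_\alpha(0)=0$ and
\[
T_\alpha(x)=\frac1x-\Big\lfloor \frac1x+1-\alpha\Big\rfloor \qquad (x\ne0).
\]
They include the regular ($\alpha=1$) and the nearest integer ($\alpha=1/2$) continued fractions. Writing $1/|x|$ in place of $1/x$ produces the better understood family of Nakada \cite{N}.
Each $T_\alpha$ has an ergodic invariant probability measure equivalent to Lebesgue measure \cite{NS}. We denote its entropy by $h(\alpha)$.

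The dependence of $T_\alpha$ on $\alpha$ is governed by the orbits of the two endpoints.
A \emph{matching interval} is a maximal open interval of parameters on which $T_\alpha^M(\alpha-1)=T_\alpha^N(\alpha)$ for fixed $M,N$, while this fails almost everywhere for $M-1,N-1$.
Distinct matching intervals are disjoint, and $h$ is monotone on each of them; see \cite{CLS}.
The parameters lying in no matching interval form the \emph{bifurcation set}~$\EE$, which is the subject of this paper.

\subsection{Earlier results and new results}
Throughout, we put
\[
g=\frac{\sqrt5-1}{2},\qquad \gamma=1-g=g^2,\qquad I=[0,\gamma].
\]
Both $\EE$ and $h$ are invariant under $\alpha\mapsto1-\alpha$. On $[\gamma,g]$ the set $\EE$ is finite and $h$ is constant \cite{TI,CLS}. We therefore state our results on~$I$.

Carminati, Langeveld and Steiner \cite[Theorem~1.3]{CLS} showed that, for $\alpha\in[g,1]$,
\begin{equation}\label{e:CLS}
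\alpha\in\EE\iff \max\big\{T_\alpha^n(\alpha-1),\,T_\alpha^n(\tfrac1\alpha-1)\big\}\le\tfrac1{1+\alpha}\quad\text{for all } n\ge1 .
\end{equation}
They deduced that $\EE$ is a null set. They also proved \cite[Theorems~1.5 and~1.6]{CLS} that
\begin{equation}\label{e:old}
\begin{gathered}
\dim_H(\EE\cap[t,\gamma])=1,\qquad \dim_H(\EE\cap[0,t])<1,\\
\dim_H(\EE\cap(r-\delta,r+\delta))>\tfrac12
\end{gathered}
\end{equation}
for $0<t<\gamma$, $r\in\EE\cap\QQ$ and $\delta>0$.
Their paper ends with five questions:
\begin{enumerate}[label=(Q\arabic*),noitemsep]
\item whether $h$ is Lipschitz continuous;
\item whether $h$ is non-increasing on $[g,1]$;
\item which points of $\EE$ are isolated, and whether there are infinite chains of adjacent matching intervals;
\item whether the local dimension of $\EE$ takes values in $(0,1/2)$;
\item whether every non-isolated point of $\EE$ lies in $\overline{\EE\cap\QQ}$.
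\end{enumerate}
They expected a positive answer to (Q5), and hence a negative one to (Q4).
Concerning (Q2), Nakada and Steiner \cite{NS} proved monotonicity for the product of $h(\alpha)$ and the mass of the natural extension.

We replace the bounds \eqref{e:old} by an exact formula, valid in every interval, and answer (Q1)--(Q5).
Let $\|x\|$ be the distance from $x$ to $\ZZ$, and define $\Phi:I\to I$ by
\[
\rho(x)=\min\Big\{\|x\|,\frac{1-2\|x\|}{1-\|x\|}\Big\},\qquad \Phi(x)=\rho(1/x),\qquad \Phi(0)=0 .
\]
For $t\in I$, let $K(t)=\{x\in I:\Phi^n(x)\le t\text{ for all }n\ge0\}$.

\begin{theorem}\label{t:char}
We have $\EE\cap I=\{t\in I:\ \Phi^n(t)\le t\ \text{for all}\ n\ge1\}$.
\end{theorem}

The structure of $\EE$ is organized by the following intervals.

\begin{definition}[Windows]\label{d:window}
An interval $W=[p,q]\subset(0,\gamma)$ is a \emph{proper window} of period $n\ge1$ if $\Phi^k(W)\subset(0,p]$ for $0<k<n$ and, for some $c\in(p,q)$, the map $f=\Phi^n$ increases from $p$ to $\gamma$ on $[p,c]$ and decreases from $\gamma$ to $p$ on $[c,q]$.
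The fixed point of $f$ in $(c,q)$ is denoted by~$\beta$.
We also regard $I$ as a window, of period~$0$, with $f=\Phi$, $p=\beta=0$ and $q=\gamma$.
\end{definition}

We add the index $W$ to $p,\beta,q$ when necessary. By Lemma~\ref{l:window} below, the windows containing a given non-degenerate interval are finite in number and have distinct periods.
The next theorem answers (Q3), and answers (Q5) in the negative.

\begin{theorem}\label{t:top}
\begin{enumerate}[label=(\roman*)]
\item The matching intervals in $I$ are exactly the intervals $(p_W,\beta_W)$, where $W$ is a proper window.
\item A point $t\in\EE\cap I$ is isolated in $\EE$ if and only if it is periodic under $\Phi$ with negative multiplier. Every matching interval in $I$ starts an infinite chain of adjacent matching intervals, in which the period doubles at each step.
\item The set $\overline{\EE\cap\QQ}\cap I$ is obtained from $I$ by removing the interiors of all proper windows. Each of these interiors contains non-isolated points of~$\EE$.
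\end{enumerate}
\end{theorem}

For a window $W$ and $t\in W$, put
\[
d_W(t)=\dim_H(K(t)\cap W),\qquad d(t)=d_I(t)=\dim_HK(t).
\]
Proposition~\ref{p:pressure} expresses $d_W(t)$ through a pressure function and shows that $d_W$ is continuous on $W\setminus\{0\}$. Our main result is the following.

\begin{theorem}\label{t:dim}
Let $0\le a<b\le\gamma$, and let $W$ be the window of largest period containing $(a,b)$. Then
\[
\dim_H\big(\EE\cap(a,b)\big)=\dim_H\big(K(b)\cap(a,b)\big)=d_W(b).
\]
In particular, $\dim_H(\EE\cap[0,t])=d(t)$ for all $t\in I$.
\end{theorem}

Let $d_*$ be the dimension of the limit set of the two contractions $y\mapsto\frac1{3+y}$ and $y\mapsto\frac{2-y}{7-4y}$ of~$I$. We shall see that $0.237<d_*<0.239$.

\begin{theorem}\label{t:d}
Let $0\le a<b\le\gamma$. If $(a,b)$ contains a rational point of $\EE$, then
\[
\dim_H(\EE\cap(a,b))=d(b)>\max\{d(a),\tfrac12\}.
\]
Otherwise $\dim_H(\EE\cap(a,b))\le d_*$ and $d(a)=d(b)$.
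Moreover, with $L=\log(1/t)$,
\begin{align}
d(t)&=\frac12+\frac{\log L-\log\log L+\log3+o(1)}{2L} &&(t\downarrow0),\label{e:at0}\\
d(\gamma-\delta)&=1-\frac{6\sqrt5\,(\sqrt{10}-3)}{\pi^2\gamma}\,\delta+o(\delta) &&(\delta\downarrow0).\label{e:atg}
\end{align}
\end{theorem}

The \emph{local dimension} of $\EE$ at $t$ is $\lim_{\delta\downarrow0}\dim_H(\EE\cap(t-\delta,t+\delta))$. We can compute it everywhere, which answers (Q4) in the affirmative.

\begin{theorem}\label{t:local}
Let $t\in\EE\cap(0,\gamma)$. If $t$ is interior to infinitely many windows, then the local dimension at $t$ is~$0$. Otherwise it is $d_W(t)$, where $W$ is the window of largest period having $t$ in its interior; in particular, it is $d(t)$ for rational~$t$.
The set of all local dimensions of $\EE$ is
\[
[0,d_*)\cup[\tfrac12,1].
\]
\end{theorem}

Finally, we answer (Q1) and (Q2). If $\Phi(z)\neq0$, define $\eps(z)\in\{-1,1\}$ by $1/z\equiv\eps(z)\|1/z\|\bmod 1$. Set $\eps_n(z)=\prod_{i=0}^{n-1}\eps(\Phi^i(z))$.
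This function is constant on each component of $\{\Phi^n>0\}$. We call a proper window of period $n$ \emph{even} if $\eps_n=1$ on it, and \emph{odd} otherwise.

\begin{theorem}\label{t:entropy}
The entropy $h$ is Lipschitz continuous on $[0,1]$, non-decreasing on $[0,1/2]$ and non-increasing on $[1/2,1]$.
It is constant on a non-empty open interval $J\subset I$ if and only if $J$ is contained in an even window.
In particular, $h$ attains its maximum exactly on $[1-g,g]$.
\end{theorem}

Section~\ref{s:char} contains the proofs of Theorems~\ref{t:char} and~\ref{t:top}. We treat the entropy next, in Section~\ref{s:entropy}, because it supplies the constant in~\eqref{e:atg}. The three theorems on dimension are proved in Section~\ref{s:dim}.

\subsection{Other families with a similar bifurcation set}
Theorem~\ref{t:char} is the counterpart of the description of the bifurcation set of Nakada's family by the Gauss map \cite{BCIT}.
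For that family, Carminati and Tiozzo found period doubling cascades \cite{CT1}, related tuning windows to the plateaux of the entropy \cite{CT2}, and compared the dimension of the bifurcation set with that of survivor sets \cite{CT3}.
Our windows are modelled on theirs. We also borrow their idea of embedding survivor sets into parameter space; an earlier result of this kind is due to Urba\'nski \cite{U}.
A formula for local dimensions in terms of nested windows was obtained for univoque bases by Allaart and Kong~\cite{AK}.

Continuity of the dimension of survivor sets was proved by Raith \cite{R} for maps with finitely many branches. Liu and Liao \cite{LL} recently proved it for the Gauss map with a hole at~$1$, and stated it for more general maps with infinitely many full branches.
We give a direct proof for~$\Phi$, in the spirit of the horseshoe argument of \cite{MS}, since it also yields the strict inequality $d(a)<d(b)$ in Theorem~\ref{t:d}.
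Formula \eqref{e:at0} parallels results on numbers with large partial quotients \cite{G,JK}, and \eqref{e:atg} relies on the escape rate formula of Keller and Liverani \cite{KL}.

\section{Characterization of the bifurcation set and of its gaps}\label{s:char}
The function $\rho$ increases from $0$ to $\gamma$ on $[0,\gamma]$ and decreases back to $0$ on $[\gamma,1/2]$. For $t\in I$,
\begin{equation}\label{e:hole}
\rho(x)>t\iff t<\|x\|<\frac{1-t}{2-t}.
\end{equation}
Since $1/\gamma=3-\gamma$, every branch of $\Phi$ maps onto $I$. The inverse branches send $y\in I$ to
\begin{equation}\label{e:branches}
\frac1{j-y},\qquad\frac1{j+y},\qquad\frac1{j+\frac{1-y}{2-y}},\qquad\frac1{j+\frac1{2-y}}\qquad(j\ge3).
\end{equation}
We list them as $\psi_1,\psi_2,\dots$, with images ordered from right to left; thus $\psi_1(y)=1/(3-y)$.
A composition of $n$ of these maps is an \emph{inverse branch} of $\Phi^n$, and its image is a \emph{cylinder} of order~$n$. We shall use the following elementary properties.
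\begin{enumerate}[label=(P\arabic*)]
\item We have $|\psi_j'|\le\gamma^2$, and $\psi_j''/\psi_j'$ is bounded uniformly in~$j$. Hence there is $C\ge1$ with $\sup|\theta'|\le C\inf|\theta'|$ for all inverse branches $\theta$ of all iterates of~$\Phi$.
\item The orbit of $x$ reaches $0$ if and only if $x\in\QQ$, as $\Phi$ lowers denominators. If $\Phi^{n-1}(x)\ne0$, then one or two cylinders of order $n$ cover a neighborhood of $x$ in $I$, and $\Phi^n$ is continuous at~$x$.
\item Every interval $(0,\delta)\subset I$ is mapped onto $I$, so $\Phi$ maps intervals to intervals. Every non-degenerate interval contains a cylinder, so it is eventually mapped onto~$I$.
\item On the component of $\{\Phi^n>0\}$ containing $\gamma$, the map $\Phi^n$ is increasing and $\gamma$ is its only fixed point. By (P2), every other component is the interior of the union of two adjacent cylinders of order~$n$. The map $\Phi^n$ increases from $0$ to $\gamma$ on the left one and decreases to $0$ on the right one.
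\end{enumerate}

The link between $\Phi$ and $T_\alpha$ is given by the next lemma, which rearranges the relations of \cite[Lemma~2.1]{CLS}. Congruences are modulo~$1$, and we read $1/0$ as~$0$. Put $\ell(u)=1$ if $u\le\gamma$ and $\ell(u)=2$ if $u>\gamma$.

\begin{lemma}\label{l:jump}
Let $t\in I$, $\alpha=1-t$ and $x\in[\alpha-1,\alpha)$. Write $x\equiv su$ with $u=\|x\|$ and $s=\pm1$, and let $\ell=\ell(u)$.
\begin{enumerate}[label=(\roman*)]
\item If $s=1$ or $\rho(x)\le t$, then $T_\alpha^{\ell}(x)\equiv s/\rho(x)$.
\item If $s=-1$ and $\rho(x)>t$, then $x>\frac1{1+\alpha}$ and $T_\alpha^{\ell+1}(x)\equiv1/\rho(x)$.
\item If $\rho(x)\le t$, then $T_\alpha^i(x)\le\frac1{1+\alpha}$ for $0\le i<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cases $u=0$ and $u=1/2$ are immediate, so let $0<u<1/2$. Note that $\frac{1-t}{2-t}=\frac\alpha{1+\alpha}$.

Let $s=1$. Then $x=u\le\frac1{1+\alpha}$ and $T_\alpha(x)\equiv1/u$, which settles the case $u\le\gamma$.
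If $u>\gamma$, then $T_\alpha(x)=\frac1u-2=\frac{\rho(x)}{1-\rho(x)}\in(0,g)$, hence $T_\alpha^2(x)\equiv1/\rho(x)$.
If in addition $\rho(x)\le t$, then $T_\alpha(x)\le\frac1\alpha-1\le\frac1{1+\alpha}$.

Let $s=-1$. If $u\le t$, then $x=-u$ and $\ell=1$, and the claims are clear. Otherwise $x=1-u$, and \eqref{e:hole} leaves two cases.
If $u\ge\frac\alpha{1+\alpha}$, then $\rho(x)\le t$, $\ell=2$ and $x\le\frac1{1+\alpha}$. Here $\frac1x-2=-\rho(x)\in[\alpha-1,0)$, so $T_\alpha(x)=-\rho(x)$, which gives (i) and~(iii).
If $u<\frac\alpha{1+\alpha}$, then $\rho(x)>t$, $x>\frac1{1+\alpha}$ and $T_\alpha(x)=\frac u{1-u}$. Thus $T_\alpha^2(x)=T_\alpha(u)$, and (ii) follows from the case $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Let $0<t<\gamma$ and $\alpha=1-t$. Put $x_n=T_\alpha^n(\alpha-1)$ and $y_n=T_\alpha^n(\frac1\alpha-1)$, so that $x_1\equiv-1/t$ and $y_1\equiv1/t$.
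Suppose that $\{x_n,y_n\}\equiv\{\pm1/\Phi^{k-1}(t)\}$. Then $\rho(x_n)=\rho(y_n)=\Phi^k(t)$, and we apply Lemma~\ref{l:jump} to both points.
If $\Phi^k(t)>t$, one of them exceeds $\frac1{1+\alpha}$.
If $\Phi^k(t)\le t$, then $x_i,y_i\le\frac1{1+\alpha}$ for $n\le i<n+\ell$, and $\{x_{n+\ell},y_{n+\ell}\}\equiv\{\pm1/\Phi^k(t)\}$.
By induction and \eqref{e:CLS}, $\alpha\in\EE$ if and only if $\Phi^k(t)\le t$ for all $k\ge1$. By symmetry, the same condition characterizes $t\in\EE$.

The points $0$ and $\gamma$ are fixed by $\Phi$. They lie in the closed set $\EE$, being the limits of the points $1/j\in\EE$ and $\psi_1^j(0)\in\EE$ respectively.
\end{proof}

By (P4), the restriction of $f$ to a proper window has two inverse branches $\psi_+:[p,\gamma]\to[p,c]$ and $\psi_-:[p,\gamma]\to[c,q]$. They are restrictions of inverse branches of~$\Phi^n$.

\begin{lemma}\label{l:window}
Let $W$ be a proper window of period $n$.
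\begin{enumerate}[label=(\roman*)]
\item The length of $W$ is at most $2\gamma^{2n}$, and $W$ meets no other window of period~$n$.
\item For $t\in W$, we have $K(t)\cap W=\{x:\ f^k(x)\in[p,t]\ \text{for all}\ k\ge0\}$. In particular, $p,\beta,q\in\EE$ and $\EE\cap W\cap\QQ=\emptyset$.
\item We have $f(x)>x$ on $(p,\beta)$ and $f^2(x)>x$ on $(\beta,\psi_-(c)]$. Hence these intervals do not meet~$\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on the length follows from (P1). The window lies in a component of $\{\Phi^n>0\}$, and this component determines $p$ and~$q$. This gives~(i).
Part (ii) holds because $f(W)=[p,\gamma]$ and the intermediate iterates of $W$ lie in $(0,p]$.
For (iii), $f$ is increasing and expanding on $[p,c]$ and fixes $p$, while $f>\beta$ on $[c,\beta)$. Likewise, $f^2$ is increasing and expanding on $[\beta,\psi_-(c)]$ and fixes~$\beta$.
\end{proof}

Inside a proper window, the preimages of $\beta$ take over the role of the rationals. For any window $W$, set
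\[
R_W=\{x\in\EE\cap W:\ f^k(x)=\beta\text{ for some }k\ge0\},\qquad B_W=\overline{R_W}\subset\EE .
\]
Thus $R_I=\EE\cap I\cap\QQ$.

\begin{lemma}\label{l:near}
Let $W$ be a window and $r\in R_W\setminus\{\beta\}$. Let $\Phi^N$ be the first iterate of $f$ that sends $r$ to~$\beta$.
Then $r=\theta(\beta)$ for an inverse branch $\theta$ of $\Phi^N$, and all $x$ close to $r$ satisfy $\Phi^i(x)<x$ for $1\le i\le N$.
\end{lemma}

\begin{proof}
The point $r$ is not periodic, so $\Phi^i(r)<r$ for all $i\ge1$ by Theorem~\ref{t:char}. Since $\Phi^{N-1}(r)\ne0$, both claims follow from (P2).
\end{proof}

\begin{proposition}\label{p:gaps}
For every window $W$, we have $\{\beta,q\}\subset B_W\subset[\beta,q]$. The closure of each component of $[\beta,q]\setminus B_W$ is a window of larger period than~$W$.
\end{proposition}

\begin{proof}
Clearly $\beta\in R_W$, and $R_W\subset[\beta,q]$ by Lemma~\ref{l:window}. The point $q$ is the limit of $\psi_1^j(0)\in R_W$ if $W=I$, and of $\psi_-\psi_+^j(\beta)\in R_W$ otherwise.

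Let $J=(p',q')$ be a component of $[\beta,q]\setminus B_W$. By (P3), there is a least $m\ge1$ with $f^m(J)\not\subset[0,p']$. Write $f^m=\Phi^N$.
Then $f^k(J)\subset W$ for $k<m$, and $\Phi^i(J)\subset[0,p']$ for $0<i<N$. Moreover,
\begin{equation}\label{e:avoid}
f^k(J)\cap R_W\cap[0,p']=\emptyset\qquad(1\le k\le m).
\end{equation}
Indeed, a point of $J$ mapped into this set would have all its later iterates in $[0,p']$, and so it would belong to~$R_W$.

We have $0\notin\Phi^i(J)$ for $i\le N$. This follows from \eqref{e:avoid} if $W=I$, and from Definition~\ref{d:window} otherwise.
Also, no endpoint of $J$ reaches $0$ at a time $i<N$. Otherwise, at the first such time, $\Phi^i(J)$ would contain an interval $(0,\delta)$, and then $0\in\Phi^{i+1}(J)$.
Therefore $\Phi^N$ is continuous on $\overline J$, and $\Phi^i(\overline J)\subset(0,p']$ for $0<i<N$.

The point $p'$ lies in the closure of $R_W\cap[0,p']$. The interval $\Phi^N(J)$ avoids this set and contains a point larger than $p'$, so $\Phi^N(J)\subset[p',\gamma]$.
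As $p'\in\EE$, we get $\Phi^N(p')=p'$.
By (P4), there is $q''\ge q'$ such that, on $[p',q'']$, the map $\Phi^N$ first increases from $p'$ to $\gamma$ and then decreases to~$p'$.

Suppose that $q'<q''$. Since $q'\in B_W$, there is $x\in R_W\cap(p',q'')$. As $x\in\EE$, induction gives $\Phi^{kN}(x)\in(p',x]$ for all $k$. This is impossible, because the $f$-orbit of $x$ ends at $\beta\le p'$.
Hence $q'=q''$, and $\overline J$ is a proper window of period~$N$.
If $W$ is proper, then $m\ge2$, since $f$ is decreasing on $[\beta,q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:top}]
(i) The matching intervals in $I$ are the components of $I\setminus\EE$. Each $(p_W,\beta_W)$ is such a component by Lemma~\ref{l:window}.
Conversely, let $J$ be a component, and let $W$ be the window of largest period containing it. Since $J$ misses $B_W$, Proposition~\ref{p:gaps} rules out $J\subset[\beta,q]$. Thus $W$ is proper and $J=(p,\beta)$.

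(ii) The points $0$ and $\gamma$ are not isolated. By (i), an isolated point is therefore some $\beta_W$ with $W$ proper. If $n$ is the period of $W$, then $\beta_W$ has least period $n$, and $\Phi^n$ is decreasing at~$\beta_W$.
Conversely, let $t\in\EE$ have period $n$ and $(\Phi^n)'(t)<0$. Then $\Phi^n(x)>x$ just to the left of $t$, and $\Phi^{2n}(x)>x$ just to the right, so $t$ is isolated.

In particular, $\beta_W$ is isolated, and by (i) it equals $p_{W'}$ for a proper window $W'$. The period $n'$ of $W'$ is an even multiple of $n$, since $\Phi^{n'}$ fixes $\beta_W$ and is increasing there. The inequality $\Phi^{2n}(x)>x$ forces $n'=2n$. Repeating this gives the chain.

(iii) The first claim follows from Lemma~\ref{l:window}(ii) and Proposition~\ref{p:gaps} for $W=I$. If $W$ is proper, then $\psi_-\psi_+(\beta)\in\EE$ is interior to $W$ and not periodic, hence not isolated.
\end{proof}

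\section{Monotonicity and regularity of the entropy}\label{s:entropy}
Comparing entropies by counting extra iterations is an idea of Nakada and Natsui~\cite{NN}, who used it inside a matching interval. The map $\Phi$ allows us to count for all parameters at once.
Let $\omega=1+\sqrt2$, and define a finite measure $\nu$ on $I$ by
\[
\nu([0,y])=\log\frac{\omega+y}{\omega-\sqrt2\,y},\qquad\text{with density}\quad\varphi(y)=\frac{\omega^2}{(\omega+y)(\omega-\sqrt2\,y)}.
\]

\begin{lemma}\label{l:nu}
The map $\Phi$ preserves $\nu$ and is mixing. Moreover,
\[
\int\ell(\|1/z\|)\,d\nu(z)=\log(1+g),\qquad\nu\{\eps=-1\}=\log\frac2{1+g}.
\]
\end{lemma}

\begin{proof}
We have $\nu([0,1/w])=\log\frac{w+\omega-2}{w+\omega-3}$. A telescoping sum over $j\ge3$ gives
\[
\nu\{z:\ 1/z\in[a,b]+\ZZ\}=\log\frac{\omega+b}{\omega+a}\qquad(-\gamma\le a\le b\le g).
\]
Now $\Phi(z)\le y$ means that $1/z$ lies in $[-y,y]\cup[\frac{1-y}{2-y},\frac1{2-y}]$ modulo~$1$. Using $\omega^2=2\omega+1$ and $\omega+1=\sqrt2\,\omega$, we obtain
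\[
\nu\{\Phi\le y\}=\log\frac{\omega+y}{\omega-y}+\log\frac{\omega-y}{\omega-\sqrt2\,y}=\nu([0,y]).
\]
Mixing is classical for expanding maps with full branches and bounded distortion. The two remaining quantities are
\[
\log\frac{\omega+g}{\omega-\gamma}+\log\frac{\omega+g}{\omega+\gamma}\qquad\text{and}\qquad\log\frac{\omega}{\omega-\gamma}+\log\frac{\omega+g}{\omega+1/2}.
\]
They have the stated values because $(\omega+g)^2=(1+g)(\omega^2-\gamma^2)$ and $\omega(\omega-\gamma)=(1+g)(\omega+g)$.
\end{proof}

For $t\in I$ and irrational $z\in I$, list the signs $\eps_i(z)$ for those $0\le i<k$ with $\Phi^i(z)>t$. Let $V_k(t,z)$ be the number of sign changes in this list.
If $\tau(z)$ denotes the first return time to $(t,\gamma]$, the ergodic theorem gives, for almost all~$z$,
\begin{equation}\label{e:sigma}
\lim_{k\to\infty}\frac{V_k(t,z)}k=\frac{\sigma(t)}{\nu(I)},\qquad\text{where}\quad\sigma(t)=\nu\{z>t:\ \eps_{\tau(z)}(z)=-1\}.
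\end{equation}

\begin{proposition}\label{p:entropy}
We have $\int\log|\Phi'|\,d\nu=\pi^2/6$ and, for all $t\in I$,
\[
h(t)=h(1-t)=\frac{\pi^2}{6\,\big(\log(1+g)+\sigma(t)\big)} .
\]
\end{proposition}

\begin{proof}
Let $\alpha=1-t$, and let $\xi_0\in[\alpha-1,\alpha)$ be typical for Lebesgue measure. Obtain $\xi_{i+1}$ from $\xi_i$ by applying $T_\alpha$ either $\ell$ or $\ell+1$ times, as in Lemma~\ref{l:jump}(i) or~(ii). Write $\xi_k=T_\alpha^{N_k}(\xi_0)$, $\xi_i\equiv s_i\|\xi_i\|$ and $z_i=\rho(\xi_i)$.
The lemma gives $z_{i+1}=\Phi(z_i)$, $\|\xi_{i+1}\|=\|1/z_i\|$ and
\[
s_{i+1}=\begin{cases}\eps(z_i)&\text{if }z_i>t,\\ s_i\,\eps(z_i)&\text{if }z_i\le t.\end{cases}
\]
So if $i<j$ are consecutive times with $z_i,z_j>t$, then $s_j=\eps_i(z_0)\eps_j(z_0)$. The extra iteration occurs at time $j$ exactly when $z_j>t$ and $s_j=-1$. Hence
\[
N_k=\sum_{i<k}\ell(\|1/z_i\|)+V_k(t,z_0)+O(1),
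\]
and $N_k/k\to(\log(1+g)+\sigma(t))/\nu(I)$.

Near $\xi_0$ we have $\rho\circ T_\alpha^{N_k}=\Phi^k\circ\rho$. Since $1\le|\rho'|\le4$, it follows that
\[
\log|(T_\alpha^{N_k})'(\xi_0)|=\log|(\Phi^k)'(z_0)|+O(1).
\]
By ergodicity and Rokhlin's formula \cite[Theorem~1 and Section~5]{NS}, $\frac1N\log|(T_\alpha^N)'(\xi_0)|\to h(\alpha)$. Therefore
\[
h(\alpha)\,\big(\log(1+g)+\sigma(t)\big)=\int\log|\Phi'|\,d\nu .
\]
For $t=0$, we have $\sigma(0)=\nu\{\eps=-1\}$, and the Gauss map has entropy $h(1)=\pi^2/(6\log2)$. By Lemma~\ref{l:nu}, the integral equals $\pi^2/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
Let $0\le t<t'\le\gamma$. The list of signs for $t'$ arises from that for $t$ by deleting the terms with $\Phi^i(z)\in(t,t']$. Deleting a term lowers the number of sign changes by $0$, $1$ or~$2$. By \eqref{e:sigma},
\[
0\le\sigma(t)-\sigma(t')\le2\,\nu((t,t'])\le2\,\varphi(\gamma)\,(t'-t).
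\]
Together with Proposition~\ref{p:entropy} and the constancy of $h$ on $[\gamma,g]$, this proves monotonicity and Lipschitz continuity.

Let $W$ be an even window of period $n$. Every point of $(p,q)$ first returns to $(p,\gamma]$ at time $n$, and $\eps_n=1$ there. So, in passing from $t=p$ to $t'=q$, each deleted term equals its successor, if it has one. Thus $V_k(p,z)-V_k(q,z)\le1$ for almost all $z$, and $h$ is constant on~$W$.

Now let $J\subset I$ be a non-empty open interval contained in no even window. We claim that there are $x\in J$ and $M\ge1$ with
\begin{equation}\label{e:odd}
\Phi^i(x)<x\quad(0<i<M),\qquad\Phi^M(x)>x,\qquad\eps_M(x)=-1.
\end{equation}
The window $W$ of largest period containing $J$ is either $I$ or odd. If $J$ meets $(p,\beta)$, any point of the intersection satisfies \eqref{e:odd}, with $M$ the period of~$W$.
Otherwise, by Proposition~\ref{p:gaps}, $J$ contains some $r\in R_W\setminus\{\beta\}$. Take $\theta$ and $N$ from Lemma~\ref{l:near}, and let $j$ be large.
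\begin{itemize}
\item If $W=I$, let $x=\theta(\frac1{j\pm\gamma})$ and $M=N+1$. Then $\Phi^M(x)=\gamma$, and the two choices of sign give opposite values of $\eps_M(x)$.
\item If $W$ is odd of period $n$, let $x=\theta(\psi_-^j(c))$ and $M=N+(j+1)n$. Again $\Phi^M(x)=\gamma$. We have $\psi_-^i(c)\le\psi_-(c)$ for all $i\ge0$, and $\psi_-(c)<r$ by Lemma~\ref{l:window}(iii). The sign $\eps_M(x)$ alternates with~$j$.
\end{itemize}
This proves the claim.

Choose $t<x<t'$ in $J$ so close to $x$ that, on $[t,t']$, we have $\Phi^i<t$ for $0<i<M$, as well as $\Phi^M>t'$, $\eps_M=-1$ and $\psi_1>t'$.
Note that $\eps=-1$ on $\psi_1((t,t'))$. Whenever $\Phi^i(z)$ lies in this interval, the times $i$, $i+1$, $i+1+M$ give three consecutive terms with alternating signs in the list for~$t$. Only the middle one is deleted in the list for~$t'$.
Hence $\sigma(t)-\sigma(t')\ge2\nu(\psi_1((t,t')))>0$, and $h$ is not constant on~$J$.

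The last assertion of the theorem follows because no proper window contains~$\gamma$.
\end{proof}

\section{Dimension of $\EE$ in an interval}\label{s:dim}
We use the following standard consequence of Bowen's formula; see \cite{MU1}. Let $X\subset I$ be a compact interval. Let $\Theta$ be a finite or countable family of inverse branches of iterates of $\Phi$ which map $X$ onto subintervals of $X$ with disjoint interiors. Then the limit set $\Lambda$ of $\Theta$ satisfies
\begin{equation}\label{e:bowen}
\begin{aligned}
\textstyle\sum_{\theta\in\Theta}\inf_X|\theta'|^s>1&\ \Longrightarrow\ \dim_H\Lambda>s,\\
\textstyle\sum_{\theta\in\Theta}\sup_X|\theta'|^s\le1&\ \Longrightarrow\ \dim_H\Lambda\le s.
\end{aligned}
\end{equation}
For a proper window of period $n$, the set $K(q)\cap W$ is the limit set of $\{\psi_+,\psi_-\}$. Hence
\begin{equation}\label{e:small}
d_W\le\frac{\log2}{2n\log(1/\gamma)}.
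\end{equation}
Next, let $W'=[p',q']\subset W$ be two windows and $t\in W'$. Every point of $K(t)\setminus K(p')$ has an iterate in $K(t)\cap W'$, and there are only countably many inverse branches. Therefore
\begin{equation}\label{e:max}
d_W(t)=\max\{d_W(p'),\,d_{W'}(t)\}.
\end{equation}

\begin{lemma}\label{l:half}
We have $d(t)>1/2$ for all $t\in(0,\gamma]$, and \eqref{e:at0} holds.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $1/t$ is an integer. Up to a countable set, $K(t)$ is then the limit set of those $\psi_j$ whose image lies in $X=[0,t]$.
On $X$, the first two maps in \eqref{e:branches} have derivatives of modulus $j^{-2}(1+O(t))$, and the last two of modulus $(2j)^{-2}(1+O(t))$.
With $\eta=2s-1$, both sums in \eqref{e:bowen} are thus
\[
(2+2^{-\eta})\,\frac{t^\eta}{\eta}\,(1+O(t)),
\]
uniformly for $0<\eta\le1$. For each $t$, both sums diverge at $s=1/2$, so $d(t)>1/2$.
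By \eqref{e:bowen} and continuity in $s$, the number $\eta=2d(t)-1$ satisfies $(2+2^{-\eta})t^\eta/\eta=1+O(t)$.
As $t\to0$, this gives $\eta\to0$ and $\eta L\,e^{\eta L}=(3+o(1))L$. Hence $\eta L=\log(3L)-\log\log L+o(1)$.
\end{proof}

\begin{lemma}\label{l:dstar}
The interval $W_*=[1-\frac1{\sqrt2},\frac{8+\sqrt2}{31}]$ is a window with $d_{W_*}(q_{W_*})=d_*$, and $0.237<d_*<0.239$.
Every proper window $W$ satisfies $d_W(q)\le d_*$, and $d_W(t)<d_*$ for $t<q$.
\end{lemma}

\begin{proof}
The interval $W_*$ is the window of period $1$ in $(2/7,1/3)$, with $\psi_-(y)=\frac1{3+y}$ and $\psi_+(y)=\frac{2-y}{7-4y}$.
The moduli of the derivatives are $(3+y)^{-2}$ and $(7-4y)^{-2}$. On $W_*$ we have $3+y\in[3.29,3.31]$ and $7-4y\in[5.78,5.83]$. The bounds on $d_*$ follow from \eqref{e:bowen} and
\[
3.29^{-0.478}+5.78^{-0.478}<1<3.31^{-0.474}+5.83^{-0.474}.
\]
Any other window of period $1$ lies in $[0,2/7]$, and its two inverse branches contract by factors at most $3.5^{-2}$ and $6^{-2}$. Since $3.5^{-0.474}+6^{-0.474}<1$, it has $d_W\le0.237$. For periods $n\ge2$, \eqref{e:small} gives $d_W<0.19$.

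Finally, let $W=W_*$ and $t<q$. For large $k$, the set $K(t)$ misses $\psi_-\psi_+^{k-1}(W)$. So $K(t)\cap W$ lies in the limit set of a proper subfamily of the $2^k$ compositions of length~$k$. A proper subsystem of a finite conformal iterated function system has strictly smaller dimension \cite[Theorem~4.7]{MU1}.
\end{proof}

Fix a window $W$. If $W=I$, put $A=\{1,2,\dots\}$ and $s_W=1/2$. Otherwise put $A=\{+,-\}$ and $s_W=0$. For a word $w=a_1\cdots a_k$ over $A$, of length $|w|=k$, let
\[
\psi_w=\psi_{a_1}\circ\dots\circ\psi_{a_k},\qquad[w]=\psi_w(W),\qquad\lambda_w=\sup_W|\psi_w'|\le\gamma^{2k}.
\]
For $t\in W$ with $t>p$, set
\[
J_w(t)=\{y\in W:\ \psi_u(y)\le t\text{ for all non-empty suffixes $u$ of $w$}\}.
\]
Define $J_w^\circ(t)$ in the same way with strict inequalities. Since each $\psi_u$ is strictly monotone, $J_w(t)$ is a closed interval or empty, and it differs from $J_w^\circ(t)$ at most in its endpoints.

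Let $\LL_k(t)$ be the set of $w\in A^k$ with $J_w(t)\neq\emptyset$. This condition passes to subwords, and $\lambda_{vw}\le\lambda_v\lambda_w$. For $s>s_W$ we may therefore define
\[
Z_k(t,s)=\sum_{w\in\LL_k(t)}\lambda_w^s,\qquad P_W(t,s)=\lim_{k\to\infty}\frac{\log Z_k(t,s)}k=\inf_{k\ge1}\frac{\log Z_k(t,s)}k .
\]
As a function of $s$, the pressure $P_W$ is finite, decreasing and convex, hence continuous.

For a non-empty word $v$, let $G_v(t)$ be the set of words $u$ that begin with $v$ and satisfy $[v]\subset J_u^\circ(t)$. These words can be concatenated freely, and the next lemma shows that they control the sign of the pressure.

\begin{lemma}\label{l:loops}
Let $s>s_W$. If $\sum_{u\in G_v(t)}\lambda_u^s<\infty$ for every $v$, then $P_W(t,s)<0$.
\end{lemma}

\begin{proof}
Choose $m$, and then a finite set $F\subset A^m$, such that
\[
\kappa:=4\gamma^{2ms}+\sum_{v\in A^m\setminus F}\lambda_v^s<1 .
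\]
Write $w\in\LL_{mN}(t)$ as $v_1\cdots v_N$ with blocks $v_i\in A^m$. Call the index $i$ \emph{good} if $v_i\in F$ and $[v_i]\subset J^\circ_{v_1\cdots v_{i-1}}(t)$, and \emph{bad} otherwise.
The interval $[v_i]$ always meets $J_{v_1\cdots v_{i-1}}(t)$. So if $i$ is bad, then either $v_i\notin F$, or $[v_i]$ contains an endpoint of $J_{v_1\cdots v_{i-1}}(t)$. The latter holds for at most four elements of~$A^m$.
Given $v_1,\dots,v_{i-1}$, the sum of $\lambda_{v_i}^s$ over all possible blocks that make $i$ bad is thus at most~$\kappa$.

We now cut $w$ into pieces. Let $i$ be the first good index, let $v=v_i$, and let $j\ge i$ be the last good index with $v_j=v$. Then $v_i\cdots v_j=uv$, where $u$ is empty or belongs to $G_v(t)$. Repeat this procedure from position $j+1$ on.
No $v\in F$ is selected twice. Hence $w$ consists of $k\le\#F$ pieces of the form $uv$, together with $k+1$ possibly empty runs of blocks with bad indices.
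Summing over the runs and pieces from right to left, we find
\[
\sum_{N\ge1}Z_{mN}(t,s)\le\sum_{k=0}^{\#F}\frac1{(1-\kappa)^{k+1}}\bigg(\sum_{v\in F}\lambda_v^s\Big(1+\sum_{u\in G_v(t)}\lambda_u^s\Big)\bigg)^k<\infty .
\]
Thus $Z_{mN}(t,s)<1$ for some $N$.
\end{proof}

\begin{proposition}\label{p:pressure}
For every window $W$, the function $d_W$ vanishes on $[p,\beta]$ and is continuous on $W\setminus\{0\}$. For $t\in(p,q]$,
\[
d_W(t)=\inf\{s>s_W:\ P_W(t,s)<0\}.
\]
In particular, $P_I(t,d(t))=0$ for $0<t\le\gamma$.
\end{proposition}

\begin{proof}
If $W$ is proper, the $f$-orbit of a point of $(p,\beta)$ increases until it enters $[\beta,\gamma]$. So $K(\beta)\cap W$ is countable, and $d_W(\beta)=0$. Also $K(0)=\{0\}$.

Let $t>p$, and denote the infimum by $D(t)$. Up to a countable set, the intervals $[w]$ with $w\in\LL_k(t)$ cover $K(t)\cap W$. Hence $d_W(t)\le D(t)$.
Suppose that $t<q$ and $Z_k(t,s)<1$. By compactness, $\LL_k(t')$ decreases to $\LL_k(t)$ as $t'\downarrow t$. By dominated convergence, $Z_k(t',s)<1$ for $t'$ close to~$t$. Therefore $\lim_{t'\downarrow t}d_W(t')\le D(t)$.

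It remains to prove that $D(t)\le s_0:=\lim_{t'\uparrow t}d_W(t')$. Note that $s_0\ge s_W$ by Lemma~\ref{l:half}.
Let $S\subset G_v(t)$ be a finite set of words of equal length. The limit set of $\{\psi_u:u\in S\}$ lies in $[v]$. The $f$-orbits of its points stay in the union of the intervals $\psi_{u'}([v])$, where $u'$ runs through the non-empty suffixes of words in~$S$. This union is a compact subset of $[p,t)$.
So the limit set lies in $K(t')\cap W$ for some $t'<t$, and has dimension at most~$s_0$.
By \eqref{e:bowen} and (P1), $\sum_{u\in S}\lambda_u^{s_0}\le C$. For $s>s_0$ we obtain
\[
\sum_{u\in G_v(t)}\lambda_u^s\le C\sum_{k\ge1}\gamma^{2k(s-s_0)}<\infty,
\]
and Lemma~\ref{l:loops} gives $P_W(t,s)<0$.

The last assertion follows from $d(t)>1/2$ and the continuity of $P_I(t,\cdot)$.
\end{proof}

We now transfer dimension from the survivor sets to~$\EE$.

\begin{lemma}\label{l:lower}
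Let $W$ be a window and $r\in B_W$. Then $\dim_H(\EE\cap U)\ge d_W(r)$ for every open neighborhood $U$ of~$r$.
\end{lemma}

\begin{proof}
There is nothing to prove if $r=\beta$. By continuity of $d_W$, it suffices to consider $r\in R_W\setminus\{\beta\}$ and to show that $\dim_H(\EE\cap U)\ge d_W(t)$ for $\beta<t<r$.

We first construct sets $Y_j\subset K(t)$ of dimension $d_W(t)$ that shrink to~$\beta$. If $W=I$, take $Y_j=\psi_j(K(t))$ with $j$ large.
If $W$ is proper, take $Y_j=\psi_-^j(K(t)\cap[\beta,t])$. This set lies in $K(t)$, because $|\psi_-^i(y)-\beta|\le|y-\beta|$ for all~$i$. It has dimension $d_W(t)$, because every point of $K(t)\cap W$ other than $p$ has an iterate in $K(t)\cap[\beta,t]$.

Let $\theta$ and $N$ be as in Lemma~\ref{l:near}. For large $j$, each $x\in\theta(Y_j)$ lies in $U$, exceeds $t$, and satisfies $\Phi^i(x)<x$ for $1\le i\le N$. Its later iterates are at most~$t$. By Theorem~\ref{t:char}, $\theta(Y_j)\subset\EE\cap U$. Since $\theta$ is bi-Lipschitz, the lemma follows.
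\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
Theorem~\ref{t:char} gives
\[
\EE\cap(a,b)\subset K(b)\cap(a,b)\subset K(b)\cap W.
\]
Suppose that $\dim_H(\EE\cap(a,b))<d_W(b)$. Then $d_W(b)>0$, so $b>\beta_W$. By Proposition~\ref{p:gaps} and the choice of $W$, the interval $(a,b)$ meets~$B_W$.

Consider all windows $V$ such that $b\in V$, $d_V(b)=d_W(b)$ and $(a,b)\cap B_V\ne\emptyset$. By \eqref{e:small}, we can choose one of largest period. Let $p'=\sup(B_V\cap(a,b))$.
Lemma~\ref{l:lower} and continuity give
\[
d_V(p')\le\dim_H(\EE\cap(a,b))<d_V(b).
\]
Thus $p'<b$. By Proposition~\ref{p:gaps}, $p'$ is the left endpoint of a window $V'\subset V$ which contains $b$ and has larger period than~$V$.
By \eqref{e:max}, $d_{V'}(b)=d_V(b)>0$. Hence $a<p'<\beta_{V'}<b$, so $(a,b)$ meets $B_{V'}$. This contradicts the choice of~$V$.

For $a=0$ we have $W=I$, which gives the last statement.
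\end{proof}

\begin{lemma}\label{l:strict}
If $(a,b)\subset I$ contains a point $r\in\EE\cap\QQ$, then $d(a)<d(b)$.
\end{lemma}

\begin{proof}
We may assume that $a>0$. Take $W=I$ and $s=d(a)$. Since $P_I(a,s)=0$, Lemma~\ref{l:loops} provides a word $v$ with $\sum_{u\in G_v(a)}\lambda_u^s=\infty$.

Let $y$ be the fixed point of $\psi_u$ for some $u\in G_v(a)$. Then $y\in K(a)$. Moreover $y$ is interior to $[v]$, because its orbit avoids $0$ and~$\gamma$.
Choose an open interval $U$ with $y\in U\subset[v]\cap[0,r)$. By (P3), there is a first $k$ with $\Phi^k(U)\not\subset[0,r)$. The interval $\Phi^k(U)$ meets $[0,a]$, so it contains~$r$.
Thus $U$ contains a rational $x\in K(r)$ whose orbit passes through~$r$.

Write $x=\psi_{w_0}(0)$ and $w=w_0j$, where $j\in A$. As $j\to\infty$, the cylinders of the non-empty suffixes of $w$ shrink to the points of the orbit of~$x$. Fix $j$ so large that $[w]\subset[v]$, all these cylinders lie in $[0,b]$, and one of them lies in $(a,b)$.

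Keep only those $u\in G_v(a)$ whose length lies in one residue class modulo~$|w|$, chosen so that $\sum\lambda_u^s$ still diverges.
The orbit of a point of $[uw]$ first exceeds $a$ at a time in $[\,|u|,|u|+|w|\,)$. So the cylinders $[uw]$ of different orders are disjoint, while those of equal order have disjoint interiors.
The limit set of the maps $\psi_{uw}$ lies in $K(b)$, and $\sum\inf|\psi_{uw}'|^s=\infty$ by (P1). Now \eqref{e:bowen} gives $d(b)>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:d}]
If $(a,b)$ meets $\EE\cap\QQ$, then it lies in no proper window. The first claim follows from Theorem~\ref{t:dim} and Lemmas~\ref{l:half} and~\ref{l:strict}.
Otherwise, by Proposition~\ref{p:gaps}, $(a,b)$ lies in a proper window $W$. Then $\dim_H(\EE\cap(a,b))\le d_W(b)\le d_*<d(p)$, and \eqref{e:max} shows that $d$ is constant on~$W$.
Only \eqref{e:atg} is left to prove.

Let $S_k(t)=\{x\in I:\Phi^i(x)\le t\text{ for }0\le i<k\}$, and let $|S_k(t)|$ be its Lebesgue measure. We use the following result of \cite[Section~3.1.1]{KL}.
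Let $T$ be a mixing interval map with countably many monotone $C^1$ branches, such that $1/|T'|$, set to $0$ at the endpoints of the branches, has bounded variation and supremum less than~$1$.
Consider holes of length $\delta$ shrinking to a fixed point $z$, at which $T$ is continuous and the invariant probability density $\varphi_0$ is continuous and positive.
If the open transfer operators satisfy a Lasota-Yorke inequality uniformly in $\delta$, then the escape rate exists for small $\delta$ and is asymptotic to $\varphi_0(z)(1-1/|T'(z)|)\,\delta$.

This applies to $\Phi$ and the holes $[\gamma-\delta,\gamma]$. Indeed, extend functions on $I$ by zero. By (P1), the transfer operator of $\Phi$ satisfies the usual Lasota-Yorke inequality with factor $2\gamma^2<1$. Multiplication by the indicator of $[0,t)$ increases neither the variation nor the $L^1$ norm, so the inequality is uniform in~$\delta$. Hence, for $t=\gamma-\delta$,
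\[
\operatorname{esc}(t):=-\lim_{k\to\infty}\frac{\log|S_k(t)|}k\sim\frac{\varphi(\gamma)(1-\gamma^2)}{\nu(I)}\,\delta\qquad(\delta\downarrow0).
\]

Write $P=P_I$. Up to a countable set, $S_k(t)$ is the union of the intervals $\psi_w(J_w(t))$ with $w\in\LL_k(t)$. For such $w$ and $t<t'<\gamma$, the interval $J_w(t')$ has length at least $t'-t$, because all $\psi_u$ are contractions. Therefore
\[
|S_k(t)|\le Z_k(t,1)\le\frac{C}{t'-t}\,|S_k(t')|.
\]
Taking $t'=t+\delta^2$, we conclude that $P(t,1)\sim-\operatorname{esc}(t)$.

The pressure $P(\gamma,\cdot)$ of the full system vanishes at $s=1$ and is differentiable there. Its derivative is minus the Lyapunov exponent of $\nu/\nu(I)$ \cite[Section~2.6]{MU2}, that is, $-\pi^2/(6\nu(I))$ by Proposition~\ref{p:entropy}.
Fix $0<\eta<1/2$. For $t$ close to $\gamma$, we have $1-\eta<d(t)<1$. Using $P(t,d(t))=0$, convexity, and $P(t,\cdot)\le P(\gamma,\cdot)$, we get
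\[
\frac{P(t,1)-P(\gamma,1-\eta)}\eta\le\frac{P(t,1)}{1-d(t)}\le\frac{P(\gamma,1+\eta)-P(t,1)}\eta .
\]
Letting $t\to\gamma$ and then $\eta\to0$ shows that the middle term tends to $-\pi^2/(6\nu(I))$. Thus
\[
1-d(\gamma-\delta)\sim\frac6{\pi^2}\,\varphi(\gamma)\,(1-\gamma^2)\,\delta .
\]
Since $\varphi(\gamma)=(\sqrt{10}-3)/\gamma^2$ and $1-\gamma^2=\sqrt5\,\gamma$, this is~\eqref{e:atg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
If $t$ is interior to infinitely many windows, then their periods are unbounded, and the local dimension is $0$ by~\eqref{e:small}. Otherwise Theorem~\ref{t:dim} gives $\dim_H(\EE\cap(t-\delta,t+\delta))=d_W(t+\delta)$ for small $\delta$, and this tends to $d_W(t)$.
The local dimensions at $0$ and $\gamma$ are $1/2$ and~$1$. By Lemmas~\ref{l:half} and~\ref{l:dstar}, all local dimensions lie in $[0,d_*)\cup[1/2,1]$.

Conversely, the value $0$ is taken at isolated points.
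For $s\in(1/2,1)$, let $t$ be the least solution of $d(t)=s$. Since $d$ is constant on every proper window, $t$ is interior to none of them. So $t\in B_I\subset\EE$, and the local dimension at $t$ is~$s$.

Finally, let $s\in(0,d_*)$. By continuity, $d_{W_*}$ takes the value $s$ at an interior point of~$W_*$. By \eqref{e:small}, there is a window $W$ of largest period with this property. Let $t\in(\beta,q)$ be the least solution of $d_W(t)=s$.
If $t\notin B_W$, then $t$ is interior to a window $W'=[p',q']\subset W$ of larger period. As $d_W(p')<s$, \eqref{e:max} gives $d_{W'}(t)=s$, a contradiction.
Hence $t\in B_W$. The local dimension at $t$ is at least $s$ by Lemma~\ref{l:lower}, and at most $s$ by continuity of~$d_W$.
\end{proof}

\section{Remarks and further questions}
\begin{enumerate}
\item In the range $[g,1]$, the window $W_*$ corresponds to $[\frac{23-\sqrt2}{31},\frac1{\sqrt2}]$. This interval is an explicit counterexample for (Q5): it contains no rational point of $\EE$, although $\EE$ has dimension $d_*$ in it. Since $W_*$ is even, the entropy is constant there.
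\item By Theorem~\ref{t:d}, the set $\overline{\EE\cap\QQ}\cap I$ is exactly the set of points at which $d$ is not locally constant. The left derivative of $d$ at $\gamma$ is finite and positive. Is the local H\"older exponent of $d$ equal to $d(t)$ at the other non-zero points $t$ of this set?
\item Since $h$ is Lipschitz and $\EE$ is a null set, $h$ is recovered by integrating its derivative over the matching intervals. At which points of $\EE$ is $h$ differentiable?
\end{enumerate}

\end{document}
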